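# Rounding Credits: A Tight Linear Gap Between Merging and the Information-Theoretic Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that merging sorted lists of lengths $m\ge4$ and $n$ takes $\lg\binom{m+n}{m}+\Theta(m)$ comparisons whenever $n/m$ exceeds an absolute constant. The upper bound is due to Hwang and Lin (1972). We supply the lower bound, which holds in the worst case, on average, and for randomized algorithms. Merging therefore differs from sorting, where the linear excess over the information-theoretic bound can be removed. Our proof uses a potential that resembles probabilistic cost credits. Each key stores a credit measuring how far its number of possible positions is from a power of two. We show that neighbouring keys force such credits to appear, and that an algorithm cannot dispose of them without making unbalanced comparisons.

## 1 Introduction

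Merging is one of the classical problems of minimum-comparison complexity [Knuth 1998, §5.3.2]. We are given sorted lists $a_1<\dots<a_m$ and $b_1<\dots<b_n$, with $m\le n$, and must find out how they interleave. Let $M(m,n)$ be the optimal worst-case number of comparisons. Let $\overline M(m,n)$ be the optimal expected number for a uniformly random interleaving. Counting outcomes and applying the algorithm of Hwang and Lin [1972] gives

$$\lg\binom{m+n}{m}\ \le\ \overline M(m,n)\ \le\ M(m,n)\ \le\ \left\lceil\lg\binom{m+n}{m}\right\rceil+m .$$

Later algorithms save a constant number of comparisons per key [Christen 1978; Manacher 1979]. To our knowledge, it has remained open whether the additive term can be reduced to $o(m)$ when $n/m$ is large.

There is a reason to expect that it can. Consider inserting one key into three equally likely positions. This costs $5/3$ comparisons on average but yields only $\lg3\approx1.585$ bits. Binary insertion sort suffers such a rounding loss on most keys, yet Sergeev [2020] showed that $\lg n!+o(n)$ comparisons suffice for sorting. His algorithm inserts keys in groups and thereby avoids almost all of the loss.

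A merging algorithm has a similar opportunity. Comparing one key changes the distribution of the others, so the algorithm might steer every key into a range whose size is a power of two. We show that this is impossible.

**Theorem 1.1.** *There are absolute constants $c,K>0$ such that, for all $m\ge4$ and $n\ge Km$,*

$$\overline M(m,n)\ \ge\ \lg\binom{m+n}{m}+cm .$$

Our accounting resembles that of the Tachis logic of Haselwarter et al. [2024]. There, credits may be divided among the outcomes of a random step if their expectation is preserved, and may be stored in a data structure for later use. Tachis uses this discipline for upper bounds. We average credits over the answers of comparisons, and let a stored credit stand for a loss that the algorithm has yet to incur.

**Contributions.** This paper gives:

- The order of the excess in unbalanced merging. Both $M(m,n)$ and $\overline M(m,n)$ equal $\lg\binom{m+n}{m}+\Theta(m)$ in the range of Theorem 1.1.
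- The same bound on the expected cost of zero-error randomized algorithms, by averaging over their coins.
- Credit rules that keep track of rounding losses when keys are dependent.

Some condition on $n/m$ is necessary: for $n=m$, linear merging has excess $O(\log m)$. We do not settle the ratios below $K$, and a compactness argument leaves $c$ and $K$ inexplicit.

**Outline.** Section 2 explains the method on two examples, and Section 3 fixes notation. Section 4 gives the credit rules. Section 5 applies them to two local situations, and Section 6 shows that every algorithm meets the second one often, which proves the theorem. Sections 7 and 8 discuss other work and conclude.

## 2 Key Ideas

### 2.1 A Single Key

Suppose a key is uniform over $k$ positions, and give it $\lg k$ credits. A comparison whose answers have probabilities $\pi$ and $1-\pi$ passes $\lg(\pi k)$ credits to one branch and $\lg((1-\pi)k)$ to the other. In expectation this releases $H(\pi)$ credits, where $H$ is the binary entropy. The comparison costs $1$, so $1-H(\pi)$ is wasted.

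An optimal search tree has its leaves on at most two adjacent levels [Knuth 1998, §5.3.1]. Its expected depth is $\lg k+\operatorname{cr}(k)$, where

$$\operatorname{cr}(k)=1+f-2^f,\qquad f=\lceil\lg k\rceil-\lg k .$$

We call $\operatorname{cr}(k)$ the *rounding credit*. It vanishes exactly at powers of two. For a key that is independent of all others, it is the least waste still to come.

### 2.2 A Key with a Neighbour

Now suppose that the left neighbour of a key lies in the key's own interval with a small probability $\theta$. The key's distribution is then tilted to the right, and its median is displaced from the midpoint by about $\theta/4$ of the interval.

Comparing at the midpoint wastes $\Theta(\theta^2)$. Comparing at the median wastes almost nothing, but it produces two intervals of slightly different sizes. These cannot both be powers of two, so a rounding credit of $\Omega(\theta)$ is stored. Later comparisons can exploit a small tilt to reduce this credit, but only by the square of the tilt. A large tilt puts the two keys at the same scale, where a geometric argument finds waste again.

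In short, a neighbour on one side forces a loss. Neighbours on both sides might cancel each other's tilt, so we must also prove that one-sided situations cannot be avoided.

## 3 Preliminaries

### 3.1 Probabilities

We write $\lg$ for the binary logarithm and $\|x\|$ for the distance from $x$ to the nearest integer. We use the standard bounds

$$2\beta^2\le1-H(\tfrac12+\beta)\le4\beta^2. \tag{1}$$

We also use the chain rule for relative entropy and Pinsker's inequality $2(\pi-\pi')^2\le D(\pi'\,\|\,\pi)$ for Bernoulli distributions, with $D$ in nats [Cover and Thomas 2006].

The partial sums of a nonnegative log-concave sequence without internal zeros are log-concave. This is a special case of closure under convolution [Hoggar 1974].

### 3.2 Decision Trees

Let $X_j\in\{0,\dots,n\}$ count the $b$'s below $a_j$. We call $X_j$ the position of *key* $j$. The input is a uniformly random nondecreasing sequence $(X_1,\dots,X_m)$, and we put $X_0=0$ and $X_{m+1}=n$. Comparing $a_j$ with $b_s$ is a *query on $j$ with threshold $s$*. Its answer is $X_j<s$ or $X_j\ge s$.

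Fix a decision tree without redundant queries. The inputs reaching a node are exactly the nondecreasing sequences with $X_j\in I_j$ for every $j$. Here $I_j=[l_j,h_j)$ is an integer interval, and both $l_j$ and $h_j$ are nondecreasing in $j$. The answer $X_j<s$ caps $h_i$ at $s$ for all $i\le j$. The answer $X_j\ge s$ raises $l_i$ to at least $s$ for all $i\ge j$.

At a node, let $L_j(t)$ count the nondecreasing sequences in $I_0\times\dots\times I_j$ whose last entry is at most $t$. Then

$$L_j(t)=\sum_{x\in I_j,\ x\le t}L_{j-1}(x), \tag{2}$$

so $L_j$ is nondecreasing and log-concave. Similarly, $R_j(t)$ counts the nondecreasing sequences in $I_j\times\dots\times I_{m+1}$ whose first entry is at least $t$. The probability that $X_j=t\in I_j$ is proportional to $L_{j-1}(t)R_{j+1}(t)$.

*Reflection* means reversing both lists. Every definition and lemma below has a reflected version.

### 3.3 Bias and Waste

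If the answer "$<$" has probability $\pi$ at a node, the *bias* of that node is $\beta=|\pi-\frac12|$. We measure the waste on key $j$ by

$$\Lambda_j=\mathbb E\sum_{\text{queries on }j}\beta^2 ,$$

where the sum runs along the path of the input.

## 4 The Credit Rules

We first connect waste to expected cost.

**Theorem 4.1 (Adequacy).** *The expected number of queries is*

$$\lg\binom{m+n}{m}+\mathbb E\sum_{\rm queries}(1-H(\pi))\ \ge\ \lg\binom{m+n}{m}+2\sum_j\Lambda_j .$$

*Proof.* The logarithm of the number of consistent inputs falls by $H(\pi)$ in expectation at each query, and is zero at a leaf. Sum along the path and apply (1). ∎

The next rule lets us set aside an unlikely event.

**Lemma 4.2 (Conditioning).** *Fix a node and a set of keys. Let $\Lambda$ be the expected sum of $\beta^2$ over queries on those keys from that node onwards. Let $D$ be an event of probability at most $1/2$ at the node. Define $\Lambda'$ like $\Lambda$, with both expectations and biases conditioned on $D^c$. Then $\Lambda'\le4\Lambda+2\Pr(D)$.*

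*Proof.* Use primes for conditioned quantities. We have $\beta'^2\le2\beta^2+2(\pi-\pi')^2$. Conditioning at most doubles the expectation of a nonnegative variable, so the first term contributes at most $4\Lambda$. By Pinsker's inequality and the chain rule, the second contributes at most $\ln(1/\Pr(D^c))\le2\Pr(D)$. ∎

The function $1+f-2^f$ is concave on $[0,1]$, vanishes at both ends, and exceeds $1/12$ at $1/2$. Its derivative has absolute value below $1/2$. Hence $\operatorname{cr}(k)$ is $\frac12$-Lipschitz in $\lg k$, and

$$\|\lg k\|/6\le\operatorname{cr}(k)\le1/4 . \tag{3}$$

**Lemma 4.3 (Expectation rules).** *Let $k=k_1+k_2$ with $k_1,k_2\ge1$. Put $\rho=k_1/k$ and $\Gamma=\pi\operatorname{cr}(k_1)+(1-\pi)\operatorname{cr}(k_2)$, where $\pi\in[0,1]$.*

- **(Keep)** $\Gamma\ge\operatorname{cr}(k)-16(\pi-\frac12)^2-16(\pi-\rho)^2$.
- **(Create)** *If $\pi,\rho\in[0.48,0.52]$, then $\Gamma\ge|\rho-\frac12|/3$.*

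*Proof.* Joining optimal search trees for $k_1$ and $k_2$ shows that

$$\operatorname{cr}(k)\le1-H(\rho)+\rho\operatorname{cr}(k_1)+(1-\rho)\operatorname{cr}(k_2).$$

Also $|\operatorname{cr}(k_1)-\operatorname{cr}(k_2)|\le4|\rho-\frac12|$. This follows from the Lipschitz bound if $\rho\in[\frac14,\frac34]$, and from (3) otherwise. Therefore

$$\operatorname{cr}(k)-\Gamma\le4(\rho-\tfrac12)^2+4|\pi-\rho|\,|\rho-\tfrac12|\le8\bigl(|\pi-\tfrac12|+|\pi-\rho|\bigr)^2,$$

which gives Keep.

For Create, (3) gives $\Gamma\ge0.08\,\|\lg(k_1/k_2)\|$. In the stated range, $\|\lg(k_1/k_2)\|=|\lg\frac{\rho}{1-\rho}|\ge5|\rho-\frac12|$. ∎

## 5 Case Studies

We now find waste in two local situations. The first involves two isolated keys. The second allows their distribution to be influenced by the rest of the list.

### 5.1 Two Isolated Keys

A *shape* is a nonempty set $Q=\{(x,y)\in I\times J:x\le y\}$, where $I$ and $J$ are integer intervals. Let $\operatorname{ex}(Q)\ge0$ be the least expected number of threshold queries needed to identify a uniform point of $Q$, minus $\lg|Q|$.

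**Lemma 5.1.** *For every $A\ge1$ there are $c_A,e_A>0$ with the following property. If $0\le a<b$, $b-a\ge e_A$ and $b\le A(b-a)$, then the shape $Q=\{(x,y):a\le y<b,\ 0\le x\le y\}$ has $\operatorname{ex}(Q)\ge c_A$.*

*Proof.* A *region* is the intersection of a real box with $\{x\le y\}$, provided it has positive area. Call it *null* if there are shapes $Q_\nu$ with $\operatorname{ex}(Q_\nu)\to0$ whose boxes converge to its box, after translation along the diagonal and scaling by factors tending to zero. Nullity is preserved by diagonal translations, scalings and the reflection $(x,y)\mapsto(-y,-x)$.

Null regions have two properties.

**(N1)** *Some axis-parallel cut divides a null region into two null regions of equal area.*

Indeed, the first query of an optimal tree gives

$$\operatorname{ex}(Q_\nu)=1-H(\pi_\nu)+\pi_\nu\operatorname{ex}(Q_\nu')+(1-\pi_\nu)\operatorname{ex}(Q_\nu'').$$

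Thus $\pi_\nu\to\frac12$, and both excesses on the right tend to zero. Pass to a subsequence on which the queried coordinate is fixed and the scaled thresholds converge.

**(N2)** *If an axis-parallel rectangle of aspect ratio $\alpha$ occupies a fraction $1-\delta$ of a null region, then $(1-\delta)\|\lg\alpha\|/6\le H(\delta)$.*

In a $w\times h$ lattice rectangle, fixing one coordinate leaves a search tree for the other. Its excess is therefore at least $\operatorname{cr}(w)+\operatorname{cr}(h)\ge\|\lg(w/h)\|/6$. Suppose such a rectangle $S$ occupies a fraction $1-\delta$ of $Q$. Conditioning on membership in $S$, and using the counting bound outside $S$, gives $\operatorname{ex}(Q)\ge(1-\delta)\operatorname{ex}(S)-H(\delta)$. Now take limits.

By compactness, it suffices to show that no trapezoid

$$T(a,b)=\{a\le y\le b,\ 0\le x\le y\}$$

is null. Put $\sigma=(b+a)/(b-a)$. There are two possible bisections.

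- The horizontal bisection is at $y=\sqrt{(a^2+b^2)/2}$.
- If $\sigma\ge2$, the vertical bisection yields a rectangle of aspect ratio $\sigma/4$ and a trapezoid with parameter $\sigma/2$. By (N2), both halves can be null only if $\sigma$ is a power of two. If $\sigma<2$, its right half is a triangle, that is, a trapezoid with parameter $1$.

Call $T(a,b)$ *thin* if $b^2\le2a^2$, or equivalently $\sigma\ge3+2\sqrt2$. The upper half of a horizontal bisection is always thin.

*Step 1: the horizontal halves of a thin trapezoid are not both null.* Let its area be $V$. At most one $y\in(a,b)$ makes $y^2/V$ an integer power of two. Hence one half $T'$ has no such $y$ in the interior of its range.

Suppose $T'$ is null. Any trapezoid obtained from it by zero or more horizontal bisections has area $V2^{-k}$ for some $k$. Its parameter is $\sigma=2^{k+1}\bar y^2/V$, where $\bar y$ is the midpoint of its range. This is not a power of two, so by (N1) and induction all these trapezoids are null.

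Follow those containing a fixed interior height $y_0$. Their inscribed rectangles occupy a fraction tending to $1$, while $\|\lg\alpha\|\to\|\lg(y_0^2/V)\|>0$. This contradicts (N2).

Consequently, a thin null trapezoid has null vertical halves, and its parameter is a power of two.

*Step 2: no trapezoid whose parameter is a power of two is null.* For $\sigma=1,2,4$ we may take $(a,b)=(0,1),(1,3),(3,5)$. The horizontal cuts are at $1/\sqrt2$, $\sqrt5$ and $\sqrt{17}$. Each upper half is thin with an irrational parameter, so it is not null. For $\sigma\ge8$, Step 1 excludes the horizontal cut.

For $\sigma=1$, the vertical cut is the reflection of the horizontal one. For larger powers of two, the vertical cut halves $\sigma$. The claim follows by induction.

*Step 3.* No thin trapezoid is null, by Steps 1 and 2. This excludes the horizontal cut in (N1) for every trapezoid. Step 2 excludes the vertical cut. ∎

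### 5.2 An Exposed Key

Fix $\kappa=10^{-4}$ and $B=2/\kappa$. Apply Lemma 5.1 with $A=B/\kappa^2$, and put $e_0=\max(5,e_A/\kappa^2)$. Let $\eta>0$ be a sufficiently small constant.

**Definition 5.2.** Let $2\le v\le m$ and $u=v-1$. A node *exposes $v$ to the left* if $I_v=[s-e,s)$ with $e\ge e_0$, if $h_u=s$, and if

$$\Pr(D)\le\eta\theta ,$$

where $\theta=\Pr(X_u\in I_v)$ and $D=\{X_{v+1}<s\}\cup\{X_{u-1}\ge s-Be\}$. Probabilities are conditioned on the node.

**Lemma 5.3.** *From such a node onwards, the expected sum $\Lambda$ of squared biases of queries on $u$ and $v$ is at least $\eta\theta^2$.*

*Proof.* Suppose that $\Lambda<\eta\theta^2$. Use primes for quantities conditioned on $D^c$. Lemma 4.2 gives $\Lambda'\le6\eta\theta$. Also $\theta'=\Pr'(X_u\ge s-e)$ lies in $[\theta/2,2\theta]$.

Below, $s,e,D$ stay fixed, while $I_u,I_v$ denote the current intervals. At every later node, all consistent pairs $(X_u,X_v)$ with $X_u\ge s-Be$ are equally likely under $\Pr'$. At the starting node, conditioning further on $X_u\ge s-e$ makes the pair uniform on a triangle of $e(e+1)/2$ points. Hence, for integers $k\ge0$,

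$${\Pr}'(X_u\ge s-e,\ X_v-X_u<k)\le4\theta k/e . \tag{4}$$

Let $\tau=\Pr'(X_u\in I_v\mid\text{node})$. Call a node *critical* if $\tau\ge\kappa$, or if it queries $u$ or $v$ with $\beta'>0.01$. We stop at the first critical node or at a leaf. Let $P_{\rm crit}$ be the $\Pr'$-probability of meeting a critical node.

*The process before stopping.* On $D^c$, queries on other keys change neither $I_v$ nor $h_u$. A query on $u$ whose threshold splits $I_v$ has answer "$\ge$" with probability at most $\tau$, so it is critical. Thus $I_v$ changes only through queries on $v$, and we always have either $h_u=h_v$ or $h_u\le l_v$.

It follows that $X_v$ is a mixture of the uniform distribution on $I_v$, with weight $1-\tau$, and the marginal of a triangle, with weight $\tau$. Suppose a query leaves a fraction $\rho$ of $I_v$ on its left, and write $k=|I_v|$. Then

$$\rho-\pi'=\tau\rho(1-\rho)\frac{k}{k+1}. \tag{5}$$

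At a noncritical query on $v$, we therefore have $\rho,\pi'\in[0.48,0.52]$.

*Critical nodes are rare.* There are three kinds of first critical node.

1. It has $\beta'>0.01$. This has probability at most $10^4\Lambda'$.

2. It has $\tau\ge\kappa$ and $|I_v|<\kappa^2e$. Given such a node, both keys lie in $I_v$ with probability at least $\kappa$. By (4), this kind has probability at most $4\kappa\theta$.

3. It has $\tau\ge\kappa$ and $|I_v|\ge\kappa^2e$. Then $h_u=h_v$. Moreover $l_u\ge s-Be$, since otherwise uniformity would give $\tau\le1/B<\kappa$. The pair is therefore independent of the other keys, and uniform on a translate of a shape from Lemma 5.1. For every fixed value of the other keys, the remaining queries on $u,v$ form a search tree for this shape. The argument of Theorem 4.1 shows that their expected sum of $1-H(\pi')$ is at least $c_A$. By (1), this kind has probability at most $4\Lambda'/c_A$.

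Together these give

$$P_{\rm crit}\le4\kappa\theta+(10^4+4/c_A)\,6\eta\theta . \tag{6}$$

*Credit is created.* Consider the first node that is critical or queries $v$. It exists on $D^c$, because $I_v$ is unchanged until then. For the same reason, the expectation of $\tau$ there is $\theta'$.

If this node is noncritical, store the credit $\operatorname{cr}(|I_v|)$ after its query. By Create and (5), the expected amount stored is at least $(\tau/5-\beta')/3$.

At any node, $\beta'\le\beta+\Pr(D\mid\text{node})$. By Cauchy–Schwarz, the expectation of $\beta'$ at the first query on $v$ is at most

$$2\sqrt\Lambda+2\eta\theta\le4\sqrt\eta\,\theta .$$

The total expected credit $\Gamma$ therefore satisfies

$$\Gamma\ge\theta/30-P_{\rm crit}/15-\tfrac43\sqrt\eta\,\theta . \tag{7}$$

*Credit must be paid.* Apply Keep to each later query on $v$ until we stop. By (5), $|\rho-\pi'|\le\tau<\kappa$ at these queries. The credit left is zero at a leaf and at most $1$ at a critical node. Hence

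$$\Gamma\le16\Lambda'+16\kappa\,\mathbb E'\sum\tau+P_{\rm crit},$$

where the sum is over queries on $v$ before stopping.

After $j$ such queries, $|I_v|\le0.52^je$. By (4), the next query contributes at most $4\theta\cdot0.52^j$ to $\mathbb E'\sum\tau$. This sum is thus at most $9\theta$, and

$$\Gamma\le96\eta\theta+144\kappa\theta+P_{\rm crit}. \tag{8}$$

Combining (6)–(8) and dividing by $\theta>0$ gives $1/30\le149\kappa+O(\sqrt\eta)$. Since $149\kappa<1/60$, this is false for small $\eta$. ∎

## 6 Exposure and the Lower Bound Theorem

It remains to show that exposed keys are common. Fix small constants $\varepsilon$ and $\lambda$, chosen in that order after $B$ and $\eta$. Put $N=\lfloor\lambda n/m\rfloor$. We choose $K$ last, so that $N$ is as large as needed. Constants hidden in $O$, $\Omega$ and $\Theta$ do not depend on $\varepsilon$ or $\lambda$.

### 6.1 Blocks and Windows

Fix a *block* of keys $i,\dots,i+3$, where $1\le i\le m-3$, and a *window* $W=[a,a+N)$, where $a\in\mathbb Z$. Define two events:

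- $F$: all four keys of the block lie in $W$.
- $Z$: key $i-1$ or key $i+4$ lies in $[a-N,a+2N)$.

A node consistent with $F$ is *good* if $\Pr(Z\mid F,\text{node})\le\varepsilon^2$ and, in case it queries a block key, its bias is at most $1/10$. An input in $F$ is *bad* if some node on its path, possibly the leaf, is not good.

Key $j$ has *left room* $\ell$ at $t\in W$ if $t-\ell\ge\max(l_j,a)$. Right room is the reflected notion.

**Lemma 6.1.** *At a good node, let $i-1\le j\le i+3$, and let $t\le t'$ lie in $W$. If key $j$ has left room $\ell>0$ at $t$, then*

$$L_j(t)\ge\bigl(1-\varepsilon^2-C(t'-t)/\ell\bigr)L_j(t'),\qquad C=16^4 .$$

*Proof.* Given any placement of the block in $W$, the probability of $X_{i-1}<a-N$ is at most $L_{i-1}(a-N-1)/L_{i-1}(a)$. This ratio is therefore at least $1-\varepsilon^2$. By log-concavity, so is $L_{i-1}(a)/L_{i-1}(a+N+1)$. This proves the claim for $j=i-1$, with constant $1$.

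Suppose the claim holds for $j-1$ with constant $C'$, and put $g=\ell/(8C')$. Let $x\in I_j\cap(t,t']$. All integers in $[x-g,x]$ lie in $I_j$, and key $j-1$ has left room $\ell/2$ at each of them. By induction, $L_{j-1}$ is at least $L_{j-1}(x)/2$ on these integers. Equation (2) gives

$$L_j(x)-L_j(x-1)=L_{j-1}(x)\le2L_j(t')/g .$$

Outside $I_j$ the increment is zero. Summing proves the claim for $j$ with constant $16C'$. ∎

**Lemma 6.2.** *Suppose a good node queries a block key $v$ at a threshold $s\in W$ whose distance from both ends of $W$ is at least $N/8$. Then each of the two parts of $I_v\cap W$ has at least $c_0|I_v\cap W|$ points, where $c_0=1/(64C)$.*

*Proof.* Put $\ell=|I_v\cap W|$. By reflection, consider the left part, and let it have $d$ points. If $l_v<a$, then $d\ge N/8$. Otherwise suppose that $d<c_0\ell$.

Since $h_{v+1}\ge h_v$, key $v+1$ has right room $\ell/2$ at the first $8d$ points of $I_v$. By Lemma 6.1, $R_{v+1}$ falls by at most a factor of $2$ over these points. As $L_{v-1}$ is nondecreasing, the answer "$<$" has probability at most $d/(d+7d/2)<0.4$. This contradicts goodness. ∎

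### 6.2 Reaching an Exposed Key

Let $E_v^-$ be the event that the input passes through a node exposing $v$ to the left, with $X_{v-1}$ in that node's interval $I_v$. Let $E_v^+$ be the reflected event.

**Lemma 6.3.** *An $\Omega(\varepsilon^8)$ fraction of the inputs in $F$ are bad or belong to $E_v^\pm$ for some block key $v$.*

*Proof.* Fix the positions of all keys outside the block. If $Z$ holds, every completion in $F$ is bad. Otherwise every nondecreasing quadruple in $W$ is a valid completion. We generate such quadruples by walking down the tree.

During the walk, each key is either *fixed* or *held*. Queries on fixed keys are answered truthfully. Initially the four block keys are held.

Let $J$ be an interval contained in the intervals of all held keys and lying between the fixed keys on either side. To *hold $J$* is to answer as if all held keys lay in $J$, until a query on a held key splits $J$. Such a query must occur, because the tree determines every position.

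If the walk meets a node that is not good, we stop. We then give the held keys independent uniform positions in the current $J$ and sort them, which produces a bad input. Otherwise we proceed as follows. Endpoints are rounded to integers, which affects only constants because $N$ is large.

*Stage 1.* Hold the middle half of $W$. Let the splitting query be on key $r$ with threshold $s$. By reflection, assume $r\in\{i+2,i+3\}$, and put $p=r-2$ and $q=r-1$.

Set $b=\lfloor c_0N/5\rfloor$. By Lemma 6.2, $I_r\cap W$ contains $[s-2b,s+2b)$. Answer "$<$", so that $h_p=h_q=h_r=s$. Fix the fourth block key uniformly in $[s-2b,s-b)$ if it is key $i$, and uniformly in $[s+b,s+2b)$ if it is key $i+3$.

Now each of the keys $p-1$ and $r+1$ is fixed at distance at least $b$ from $s$.

*Stage 2.* Hold $[s-\varepsilon N,s)$, and answer the splitting query with "$\ge$". By Lemma 6.2, we obtain $I_r=[s-d,s)$ with $d=\Theta(\varepsilon N)$.

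*Stage 3.* If $l_q\ge s-2d$, continue as follows.

- **(A)** Fix $p$ uniformly in $[s-d,s-d/2)$. Hold $[s-\varepsilon d,s)$ and answer "$\ge$".

Otherwise, fix $r$ uniformly in $I_r$ and hold $[s-7d/4,s-5d/4)$. Let $s'$ be the splitting threshold.

- **(B)** If the query is on $q$, answer "$<$". Then hold $[s'-\varepsilon d,s')$ and answer "$\ge$".
- **(C)** If the query is on $p$, answer "$\ge$". Then hold $[s',s'+\varepsilon d)$ and answer "$<$".

Lemma 6.2 guarantees that the last interval can be held in (B) and (C). Put $s'=s$ in case (A), and reflect in case (C). In all cases, the two held keys $u$ and $v=u+1$ now satisfy

$$I_v=[s'-e,s'),\qquad h_u=s',\qquad e=\Theta(\varepsilon d)=\Theta(\varepsilon^2N).$$

Give these two keys independent uniform positions in $I_v$, and sort them.

*The last node, if good, exposes $v$.* We have $e\ge e_0$ because $N$ is large. We need two estimates. The first is

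$$L_{u-1}(s'-Be-1)\ge(1-O(B\varepsilon))\,L_{u-1}(s'-1). \tag{9}$$

In (A), key $u-1$ is fixed below $s-d/2$. In (B), it is fixed below $s-b$. Either way it has left room $d/4$ at $s'-Be-1$, and Lemma 6.1 applies. In (C), it is the key originally called $r$. Its interval is at distance at least $d/4$ from $s'$, so the two counts are equal.

The second estimate is

$$R_{v+1}(s')\ge(1-\delta)\,R_{v+1}(s'-e). \tag{10}$$

In (B), $l_{v+1}\ge s'$, so we may take $\delta=0$. In (A) and (C), key $v+1$ has right room $b/2=\Omega(N)$ at $s'$, so Lemma 6.1 gives $\delta=O(\varepsilon^2)$.

A consistent pair $(X_u,X_v)=(x,y)$ has weight $L_{u-1}(x)R_{v+1}(y)$. At least $e^2/2$ pairs have $x\in I_v$. By (9), (10) and monotonicity, no pair weighs more than twice as much as any of these.

At most $Be^2$ pairs have $x\ge s'-Be$, so $\Pr(X_u\ge s'-Be)\le4B\theta$. With (9), this gives

$$\Pr(X_{u-1}\ge s'-Be)=O(B^2\varepsilon)\,\theta .$$

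By (10), $\Pr(X_{v+1}<s')\le\delta$, which is zero in (B). In (A) and (C), we have $|I_u|\le2d$. Hence $\theta\ge e/(8d)=\Omega(\varepsilon)$ and $\delta=O(\varepsilon)\theta$. For small $\varepsilon$, we conclude that $\Pr(D)\le\eta\theta$.

*Counting.* Every generated input is therefore bad or lies in some $E_v^\pm$. Each of the four positions was drawn uniformly from $\Omega(\varepsilon^2N)$ values. The resulting quadruple determines the draws up to the order of the last batch. Thus each quadruple has probability $O((\varepsilon^2N)^{-4})$, and $\Omega(\varepsilon^8N^4)$ different quadruples can be generated. There are at most $N^4$ completions in all. ∎

### 6.3 Proof of Theorem 1.1

By Theorem 4.1, it suffices to bound $\sum_j\Lambda_j$ below by a positive constant times $m$. We may assume that $\sum_j\Lambda_j\le\lambda^4m$. Write $F_{i,a}$ and $Z_{i,a}$ for the events of Section 6.1.

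The $m+1$ gaps $X_{j+1}-X_j$ form a uniform weak composition of $n$. For $k\le m$, the probability that $k$ specified gaps take specified values of sum $\sigma\le n$ is

$$\binom{n-\sigma+m-k}{m-k}\Big/\binom{n+m}{m}\ \le\ (m/n)^k .$$

For $k=3$ and $m\ge4$, this probability is also at least $(m/4n)^3(1-m\sigma/n)$.

If the three inner gaps of a block are each at most $N/6$, the block lies in at least $N/2$ windows. No block lies in more than $N$ windows. The event $F_{i,a}\cap Z_{i,a}$ requires four consecutive gaps below $2N$. Consequently,

$$\sum_{i,a}\Pr(F_{i,a})=\Omega(\lambda^3Nm),\qquad \sum_{i,a}\Pr(F_{i,a}\cap Z_{i,a})=O(\lambda^4Nm).$$

We next bound the bad inputs. Stop at the first node where $\Pr(Z_{i,a}\mid F_{i,a},\text{node})>\varepsilon^2$. The inputs of $F_{i,a}$ that reach such a node have total probability at most $\Pr(F_{i,a}\cap Z_{i,a})/\varepsilon^2$. A query on key $j$ with bias above $1/10$ occurs with probability at most $100\Lambda_j$. Summed over all blocks and windows, bad inputs therefore have probability at most

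$$O(\lambda^4Nm/\varepsilon^2)+400N\sum_j\Lambda_j=O(\lambda^4Nm/\varepsilon^2).$$

Choose $\lambda$ to be a sufficiently small multiple of $\varepsilon^{10}$, and sum Lemma 6.3 over all blocks and windows. Each key belongs to at most four blocks, and each block of an input lies in at most $N$ windows. We obtain

$$\sum_{v,\pm}\Pr(E_v^\pm)\ge\gamma m$$

for a constant $\gamma=\Omega(\varepsilon^8\lambda^3)>0$.

Finally, fix $v$, and consider the first node $z$ on each path that exposes $v$ to the left. These nodes are reached on disjoint events. Since intervals only shrink, $\Pr(E_v^-)\le\sum_z\Pr(z)\theta(z)$. Lemma 5.3 and Cauchy–Schwarz give

$$\Lambda_{v-1}+\Lambda_v\ \ge\ \eta\sum_z\Pr(z)\theta(z)^2\ \ge\ \eta\Pr(E_v^-)^2 .$$

The reflected inequality holds for $E_v^+$. There are at most $2m$ such inequalities, and each $\Lambda_j$ occurs in at most four. A second application of Cauchy–Schwarz yields $\sum_j\Lambda_j\ge\eta\gamma^2m/8$. ∎

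## 7 Related and Future Work

### 7.1 Related Work

**Credits for expected cost.** We take the language of credits from Haselwarter et al. [2024], who combine expectation-preserving splitting and stored credits. Their work builds on the potential method [Tarjan 1985] and on expected-runtime transformers [Kaminski et al. 2016]. We use similar accounting directly on decision trees, without the program logic. Theorem 4.1 is the standard entropy identity for such trees.

**Merging algorithms.** Christen [1978] and Manacher [1979] improved on Hwang and Lin in the worst case. Tanner [1978] studied average-case merging, and Fernandez de la Vega et al. [1993] studied randomized merging. Theorem 1.1 applies to all these settings.

**Lower bounds for merging.** Stockmeyer and Yao [1980] proved that $M(m,n)=m+n-1$ for $m\le n\le\lfloor3m/2\rfloor+1$. Li et al. [2016] extended this to ratio $38/25$. These results give a linear excess for some small ratios. For large ratios, exact results concern very small $m$. In particular, optimal merging of two keys was studied by Hwang and Lin [1971] in the worst case and by Thanh et al. [1986] on average. Lemma 5.1 is related to that work, but must cover the partially solved states that arise inside a larger merge.

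**Sorting.** Iwama and Teruyama [2017] reduce rounding losses by inserting two keys together, using cuts of the kind found in Section 5.1. Sergeev [2020] removes the linear loss altogether. Our theorem shows that no analogous saving is possible when the group being inserted is already sorted.

### 7.2 Future Work

**Bounded ratios.** We expect a linear excess whenever $n\ge(1+\delta)m$ for a fixed $\delta>0$ and $m$ is large. Our proof needs long windows that contain few keys, so it does not reach this range.

**The constant.** It would be interesting to determine the excess per key as $m$ and $n/m$ grow, and its dependence on the fractional part of $\lg(n/m)$.

## 8 Conclusion

Merging a short sorted list into a much longer one costs $\Theta(m)$ comparisons beyond the information-theoretic bound, even on average and with randomization. The additive term in the Hwang–Lin bound is therefore optimal up to a constant factor. The proof stores rounding credits in the keys' intervals and follows them, in expectation, through an arbitrary decision tree.
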